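# A short proof of the weighted maximal theorem on harmonic NA groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ganguly, Rana and Sarkar on weighted bounds for the centred Hardy–Littlewood maximal operator on harmonic $NA$ groups. It covers the full range of parameters, including the weak-type endpoint. A truncation observation replaces the level-set decomposition of the earlier proofs. The same argument proves their Fefferman–Stein inequality and determines the order of its best constant.

## 1. Introduction

Let $S=NA$ be a harmonic $NA$ group (Damek–Ricci space), with identity $o$, left-invariant distance $d$, left Haar measure $dx$ and homogeneous dimension $2\rho$. The volume $V_r=|B(x,r)|$ of an open ball does not depend on its centre, and (see [ADY])

$$
V_r\simeq r^{\dim S}\quad(0<r\le1),\qquad V_r\simeq e^{2\rho r}\quad(r\ge1). \tag{1}
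$$

A *weight* is a positive locally integrable function $w$, and $w(E)=\int_Ew$. We write $p'=p/(p-1)$ and

$$
A_rf(x)=\frac1{V_r}\int_{B(x,r)}f,\qquad Mf=\sup_{r>0}A_r|f|,\qquad I_n(E,F)=\int_F|E\cap B(y,n)|\,w(y)\,dy .
$$

Thus $I_n(E,F)$ is the $\mathbb 1\otimes w$ measure of $\{(x,y)\in E\times F:d(x,y)<n\}$.

The main theorem of Ganguly, Rana and Sarkar is the following.

**Theorem A** ([GRS, Theorem 1.3]). *Let $1<p<\infty$, $0<\beta<1$ and $\beta\le\alpha<p$. Let $w$ be a weight and put $\sigma=w^{-1/(p-1)}$. Suppose that there are $r_0,K>0$ such that*

$$
w(B)\,\sigma(B)^{p-1}\le K|B|^p \tag{2}
$$

*for all balls $B$ of radius at most $r_0$, and*

$$
I_n(E,F)\le Ke^{2\rho\beta n}\,w(E)^{\alpha/p}\,w(F)^{1-\alpha/p} \tag{3}
$$

*for all integers $n\ge1$ and all measurable $E,F\subset S$.*

1. *If $\beta<\alpha$, then $M$ is bounded on $L^p(w)$.*
2. *If $\beta=\alpha$, then $M$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$.*

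Their second main result [GRS, Theorem 1.5] is inequality (4) below, with a constant that tends to infinity as $s\to1$. We obtain it in a sharp form.

**Theorem B.** *For $s>1$ let $M_sw=M(w^s)^{1/s}$. Then for all weights $w$, all locally integrable $f$ and all $\lambda>0$,*

$$
w\{Mf>\lambda\}\le\frac{C_s}{\lambda}\int_S|f|\,M_sw . \tag{4}
$$

*The best constant satisfies $c\,s'\le C_s\le C\,s'$, where $c,C>0$ depend only on $S$.*

### Previous work

The unweighted weak type $(1,1)$ inequality is due to Strömberg [S] on noncompact symmetric spaces and to Anker, Damek and Yacoub [ADY] on $S$. Naor and Tao [NT] gave a combinatorial proof on trees. Using their method, Ombrosi, Rivera-Ríos and Safe [ORS] proved (4) on trees, and Ombrosi and Rivera-Ríos [OR] introduced condition (3) and proved the tree version of Theorem A. Antezana and Ombrosi [AO] carried the method to real hyperbolic spaces, and [GRS] carried it to $S$. It is also the method of the recent fractional extension [IR].

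For each radius, that method splits the function into low values, geometrically spaced middle levels, and high values. A pigeonhole argument with an auxiliary exponent produces one exceptional set for each middle level. The high values need a separate argument, which in the continuous setting uses a second smoothing radius. The proofs of (4) in [AO, GRS] also use an estimate for the intersection of two balls, a double sum over annuli, and Kolmogorov's inequality.

More recently, the strong-type weights have been characterised on trees by Yang, Yuan and Zhang [YYZ] and on real hyperbolic spaces by Rana [R]. Rana also gives sufficient conditions of a different form for the weak type. These results rest on a geometric decomposition of spheres into descendant layers or shadow slices in those spaces.

### What is new

The new step is inequality (8) below. It says that a ball on which $f$ has a large average still carries a large average after $f$ is smoothed and then *truncated* at a height comparable to the volume of the ball. We can therefore apply (3) directly to the whole set where the average is large.

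This removes the splitting into levels, the pigeonhole argument and the separate treatment of high values. One distributional inequality then gives both parts of Theorem A and inequality (4). For Theorem B, a one-variable integral replaces the ball intersections and the sums over annuli, and Kolmogorov's inequality is not needed. I have not found the order $C_s\simeq s'$ in the literature.

Several ideas are borrowed. The union bound over radii and the role of the volume as the critical height come from [NT]. The use of Hölder's inequality in Section 2 is the one in the usual proof of Hardy's inequality. Small balls are handled by Lerner's proof [L] of Muckenhoupt's theorem, which we reproduce.

Apart from (1), the proof of Theorem A quotes only the $5r$-covering lemma and Marcinkiewicz interpolation, and both are used only for small balls.

### Notation

We may assume $f\ge0$. Fix $0<\delta\le1$ and call a ball *small* if its radius is at most $\delta$. For integers $n\ge2$ put

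$$
T_nf(y)=\frac1{V_n}\int_{B(y,n-1)}f,\qquad M^*f=\sup_{n\ge2}T_nf,\qquad M^0f(x)=\sup_{B\ni x,\ B\text{ small}}\frac1{|B|}\int_Bf .
$$

If $r>\delta$ and $n=\lceil r\rceil+1$, then $A_rf\le C_\delta T_nf$ by (1). Hence

$$
Mf\le\max(M^0f,\ C_\delta M^*f). \tag{5}
$$

## 2. Large balls

**Proposition 1.** *Let $q>1$ and $0<\beta<1$. Let $w$ be a weight and let $v:S\to[0,\infty]$ be measurable. Suppose that*

$$
I_n(E,F)\le KV_n^{\beta}\,v(E)^{1/q}\,w(F)^{1-1/q} \tag{6}
$$

*for all $n\ge2$ and all measurable $E,F$ with $0<w(F)<\infty$. Let $f\ge0$ be locally integrable and put $g=A_\delta f$. Then for all $\lambda>0$,*

$$
w\{M^*f>2\lambda\}\le CD\int_1^\infty t^{\beta q-1}\,v\{g>\lambda t\}\,dt, \tag{7}
$$

*where $C$ depends only on $S$ and $D=\big(K(2/V_\delta)^{1-\beta}/(1-\beta)\big)^q$.*

*Proof.* By homogeneity, take $\lambda=1$. Put

$$
E_t=\{g>t\},\qquad F_n=\{T_nf>2\},\qquad L_n=2V_n/V_\delta\ge2 .
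$$

*Truncation.* Let $y\in F_n$. Multiply $f\mathbb 1_{B(y,n-1)}$ by a constant less than $1$ to get a function $f_0\le f$ with $\int f_0=2V_n$. Then $A_\delta f_0$ vanishes outside $B(y,n)$ and has integral $2V_n$. It is at most $g$, and it is also at most $V_\delta^{-1}\int f_0=L_n$. Therefore

$$
2V_n\le\int_{B(y,n)}\min(g,L_n)\le V_n+\int_1^{L_n}|E_t\cap B(y,n)|\,dt, \tag{8}
$$

where the second inequality follows from the layer-cake formula.

*Applying the hypothesis.* Let $F\subset F_n$ be bounded and measurable with $w(F)>0$. Subtract $V_n$ in (8), integrate against $w$ over $F$, and use (6):

$$
V_n\,w(F)\le\int_1^{L_n}I_n(E_t,F)\,dt\le KV_n^\beta\,w(F)^{1-1/q}\int_1^{L_n}v(E_t)^{1/q}\,dt .
$$

Solve for $w(F)$, let $F$ increase to $F_n$, and apply Hölder's inequality in $t$:

$$
w(F_n)\le K^qV_n^{(\beta-1)q}\Big(\int_0^{L_n}t^{-\beta}\,dt\Big)^{q-1}\int_1^{L_n}t^{\beta(q-1)}v(E_t)\,dt .
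$$

Since $\int_0^{L_n}t^{-\beta}dt=L_n^{1-\beta}/(1-\beta)$ and $V_n=V_\delta L_n/2$, this reads

$$
w(F_n)\le(1-\beta)D\int_1^{L_n}\Big(\frac t{L_n}\Big)^{1-\beta}t^{\beta q-1}\,v(E_t)\,dt . \tag{9}
$$

*Summation.* Fix $t$ and let $k\ge2$ be the first index with $L_k>t$. By (1), we have $t/L_{k+j}\le V_k/V_{k+j}\le Ce^{-2\rho j}$ for $j\ge0$. Hence

$$
\sum_{n:\,L_n>t}(t/L_n)^{1-\beta}\le \frac{C}{1-\beta}.
$$

As $\{M^*f>2\}=\bigcup_nF_n$, summing (9) over $n$ gives (7). ∎

## 3. Small balls

This section is classical and is included for completeness.

**Lemma 2.**

(a) *For every weight $w$, we have $w\{M^0f>\lambda\}\le C\lambda^{-1}\int f\,Mw$, with $C$ depending only on $S$.*

(b) *If (2) holds and $5\delta\le r_0$, then $M^0$ is bounded on $L^p(w)$.*

*Proof.* For a weight $u$, let $M^0_uf(x)$ be the supremum of $u(B)^{-1}\int_Bfu$ over small balls $B\ni x$.

The covering lemma [H, Theorem 1.2] says that any family of balls in $S$ with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family. Applied to the small balls with $\int_Bfu>\lambda u(B)$, it gives

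$$
w\{M^0_uf>\lambda\}\le\frac1\lambda\sum_i\frac{w(5B_i)}{u(B_i)}\int_{B_i}fu . \tag{10}
$$

(a) Take $u=1$. If $B$ has radius $r\le1$ and $x\in B$, then $5B\subset B(x,6r)$. So $w(5B)/|B|\le C\,Mw(x)$ by (1), and (10) gives the claim.

(b) For small $B$, conditions (2) and (1) and Hölder's inequality give

$$
w(5B)\,\sigma(5B)^{p-1}\le C|B|^p\le C\,w(B)\,\sigma(B)^{p-1}.
$$

Hence $u(5B)\le Cu(B)$ for both $u=w$ and $u=\sigma$. For these $u$, inequality (10) with both weights equal to $u$ shows that $M_u^0$ is of weak type $(1,1)$ with respect to $u$. By interpolation, it is bounded on $L^p(u)$ and on $L^{p'}(u)$.

Put $\phi=M^0_\sigma(f/\sigma)$. For a small ball $B\ni x$, condition (2) gives

$$
\Big(\frac1{|B|}\int_Bf\Big)^{p-1}\le\Big(\frac{\sigma(B)}{|B|}\Big)^{p-1}\inf_B\phi^{p-1}\le\frac K{w(B)}\int_B\phi^{p-1}\le K\,M^0_w(\phi^{p-1}/w)(x).
$$

Take the supremum over $B$, raise to the power $p'$, and integrate against $w$:

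$$
\int(M^0f)^pw\le C\int\phi^p\sigma\le C\int f^p\sigma^{1-p}=C\int f^pw .\qquad∎
$$

## 4. Proof of Theorem A

Take $\delta=\min(1,r_0/5)$, and write $\|\cdot\|$ for the norm of $L^p(w)$. Let $0\le f\in L^p(w)$. By (2), $\sigma$ is locally integrable, so $f$ is locally integrable by Hölder's inequality.

For $g=A_\delta f$, Lemma 2(b) gives $\|g\|\le\|M^0f\|\le C\|f\|$. By (5), it remains to bound $M^*f$ in terms of $\|g\|$. By (1) and (3), Proposition 1 applies with $v=w$ and $q=p/\alpha>1$.

If $\beta=\alpha$, then $\beta q=p$, and (7) gives

$$
w\{M^*f>2\lambda\}\le C\int_0^\infty t^{p-1}w\{g>\lambda t\}\,dt=\frac{C}{p\lambda^p}\,\|g\|^p .
$$

If $\beta<\alpha$, then $\beta q<p$. Integrating (7) against $p\lambda^{p-1}d\lambda$ gives

$$
2^{-p}\|M^*f\|^p\le C\|g\|^p\int_1^\infty t^{\beta q-p-1}\,dt=\frac C{p-\beta q}\,\|g\|^p .\qquad∎
$$

**Remark.** For $\beta<\alpha$, [GRS, Theorem 3.6] adds two conclusions: $\sum_nn^\gamma\|A_nf\|\le C_\gamma\|f\|$ for every $\gamma>0$, and $M$ is bounded on $L^{p'}(\sigma)$. Both follow from (9).

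Fix $0<\varepsilon<\min(1-\beta,\,p-\beta q)$, and bound $(t/L_n)^{1-\beta}$ by $(t/L_n)^\varepsilon$ in (9). Apply the result to $f/\lambda$ and integrate in $\lambda$ as above. This gives

$$
\|A_{n-1}f\|^p\le C\|T_nf\|^p\le Ce^{-2\rho\varepsilon n}\|f\|^p,
$$

which proves the first conclusion.

The kernel of $A_n$ is symmetric, so by duality its norm on $L^{p'}(\sigma)$ has the same decay. Hence $M^*\le\sum_nA_n$ is bounded on $L^{p'}(\sigma)$. So is $M^0$, because (2) for $(w,p)$ is equivalent to (2) for $(\sigma,p')$.

## 5. Proof of Theorem B

We use the following standard description of $S$; see [ADY, Sections 1–2]. Its points are $(X,Z,a)\in\mathfrak v\times\mathfrak z\times(0,\infty)$, and $2\rho=\frac12\dim\mathfrak v+\dim\mathfrak z$. The product is

$$
(X,Z,a)(X',Z',a')=\big(X+\sqrt a\,X',\ Z+aZ'+\tfrac12\sqrt a\,[X,X'],\ aa'\big),
$$

where $|[X,X']|\le|X||X'|$. The left Haar measure is $dx=a^{-2\rho-1}dX\,dZ\,da$, and inversion carries it to $a^{2\rho}dx$. The distance from $x=(X,Z,a)$ to the identity is given by

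$$
4a\cosh^2\frac{d(x,o)}2=\Big(1+a+\frac{|X|^2}4\Big)^2+|Z|^2 . \tag{11}
$$

In this section $\delta=1$, and all constants $c,C$ depend only on $S$.

### The upper bound

Put $h(X,Z,a)=a^\rho$. We claim that for all $x\in S$, $n\ge1$ and $\tau>0$,

$$
|\{y\in B(x,n):h(y)\ge\tau h(x)\}|\le CV_n^{1/2}/\tau . \tag{12}
$$

Since $h$ is multiplicative, left invariance lets us take $x=o$. By (11), both $|X|^2/4$ and $|Z|$ are at most $2(ae^n)^{1/2}$ on $B(o,n)$. The slice of this ball at height $a$ therefore has Lebesgue measure at most $C(ae^n)^\rho$. Integrating against $a^{-2\rho-1}da$ over $\{a^\rho\ge\tau\}$ proves (12).

Now let

$$
v=\sup_{n\in\mathbb N}\big(A_n(w^s)\big)^{1/s}\le M_sw .
$$

Given $\theta>0$, put $\tau=\theta V_n^{1/2}$. Split the pairs $(x,y)\in E\times F$ with $d(x,y)<n$ into two classes. This is a horospherical version of the splitting by generations in [NT, ORS].

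- *Pairs with $h(x)\ge\tau h(y)$.* For fixed $y$, these $x$ have measure at most $C/\theta$, by (12).
- *Pairs with $h(y)>\tau^{-1}h(x)$.* For fixed $x$, these $y$ have measure at most $C\theta V_n$, by (12). By Hölder's inequality, their $w$-measure is at most $C\theta^{1/s'}V_n\,v(x)$.

It follows that

$$
I_n(E,F)\le C\big(\theta^{-1}w(F)+\theta^{1/s'}V_n\,v(E)\big).
$$

Put $\beta=s'/(s'+1)$ and choose $\theta=\big(w(F)/(V_nv(E))\big)^\beta$. Then

$$
I_n(E,F)\le CV_n^\beta\,v(E)^\beta\,w(F)^{1-\beta}.
$$

If $v(E)=0$, let $\theta\to\infty$ instead; if $v(E)=\infty$, there is nothing to prove.

This is (6) with $q=1/\beta=1+1/s'<2$. The constant in Proposition 1 satisfies $D\le C(s'+1)^{1+1/s'}\le 4Cs'$. Since $\beta q=1$, inequality (7) gives

$$
w\{M^*f>2\lambda\}\le\frac{Cs'}\lambda\int(A_1f)\,v=\frac{Cs'}\lambda\int f\,A_1v .
$$

If $d(x,z)<1$, then $B(z,n)\subset B(x,n+1)$, so $v(z)\le Cv(x)$ by (1). Thus $A_1v\le Cv\le CM_sw$. Together with (5), Lemma 2(a) and $Mw\le M_sw$, this proves (4) with $C_s\le Cs'$.

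### The lower bound

Balls centred at $o$ are invariant under inversion, so $\int_{B(o,r)}h^2=V_r$. Since $h$ is multiplicative, it follows that $M(h^2)=h^2$. Take $w=\min(h^2,1)$. Then $w^s\le h^2$, and hence $M_sw\le a^{2\rho/s}$.

Put $\varepsilon=e^{-s'}$ and

$$
P(R,\eta)=\{|X|\le R,\ |Z|\le R,\ \eta/2<a<\eta\},\qquad f=\mathbb 1_{P(3,\varepsilon)} .
$$

Then

$$
\int f\,M_sw\le C\int_{\varepsilon/2}^{\varepsilon}a^{-2\rho/s'}\,\frac{da}a\le C .
$$

Let $U=\{|X|\le1,\ |Z|\le1,\ \varepsilon<a<1\}$, so that $w(U)=c\log(1/\varepsilon)=cs'$. Given $y=(X,Z,a)\in U$, put $\eta=\varepsilon/a<1$ and $r=\log(14/\eta)$.

Formula (11) gives $P(1,\eta)\subset B(o,r)$, and the product formula gives $y\,P(1,\eta)\subset P(3,\varepsilon)$. Since $|P(1,\eta)|\simeq\eta^{-2\rho}\simeq V_r$, we obtain

$$
Mf(y)\ge|P(1,\eta)|/V_r>c\qquad(y\in U).
$$

Taking $\lambda$ equal to this constant in (4) gives $C_s\ge cs'$. ∎
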